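\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[The effective matrix size law over $\F_q(T)$]{Finite size corrections and the effective matrix size law for zeros of $L$-functions over $\F_q(T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolny, Bohigas, Leboeuf and Monastra predicted that the spacing distribution of the Riemann zeros differs from its limit by the finite size correction for random unitary matrices. The matrix size, and a further change of scale, are fixed by two sums over primes. Forrester and Mays extended the prediction to thinned zeros and confirmed it numerically. We prove it unconditionally for a family of cuspidal $L$-functions of growing rank over $\F_q(T)$, with $q$ fixed. The family may be weighted by any nonnegative polynomial in its Hecke eigenvalues. With $N$ the number of zeros in a period, the thinned spacing distribution has a complete expansion in $1/N$. The terms of order $N^{-2}$ and $N^{-3}$ are the predicted ones, and their constants are given by the same rule as for the Riemann zeros. We also show that the agreement with unitary matrices can fail at order $N^{-4}$.
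\end{abstract}

\maketitle

\section{Introduction}

The Riemann hypothesis places the non-trivial zeros of $\zeta(s)$ at points $\frac12+iE$ with $E$ real. The Montgomery--Odlyzko law \cite{Mo73,Od01} describes how they are arranged along this line: scaled to unit density, the zeros at large height should have the statistics of the determinantal process with kernel
\[
K(x-y)=\frac{\sin\pi(x-y)}{\pi(x-y)} .
\]
The approach to this limit is governed by $N=\log(E/2\pi)$. It is therefore slow, and Odlyzko's data shows a clear systematic deviation.

Keating and Snaith \cite{KS00} proposed to model such deviations by Haar distributed unitary matrices of finite size. Starting from the pair correlation formula of \cite{BK96}, Bogomolny et al.~\cite{BBLM06} turned this into a prediction for the nearest neighbour spacing. Forrester and Mays \cite{FM15} extended it to the zeros thinned by retaining each independently with probability $\xi$. Write the thinned spacing density of $U(N)$ as $p_0(s;\xi)+N^{-2}p_1(s;\xi)+\cdots$, where $p_1$ is characterised in \cite{FM15} by Painlev\'e transcendents. The prediction for the zeros is
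\begin{equation}\label{law}
p_0(s;\xi)+\frac{p_1(\alpha s;\xi)}{N_{\rm eff}^{2}}+O(N^{-4}),\qquad
\frac1{N_{\rm eff}^2}=\frac{12\Lambda}{N^2},\quad \alpha=1+\frac{Q}{\Lambda N}.
\end{equation}
To specify the constants, let $b_\omega=(\log p)\,p^{-j(1/2+iE)}$ be the term of frequency $\omega=j\log p$ in the Dirichlet series for $-\zeta'/\zeta$. Then, with averages taken over $E$,
\begin{equation}\label{rule}
\sum_\omega\langle|b_\omega|^2\rangle e^{-\epsilon\omega}=\frac1{\epsilon^2}-\Lambda+O(\epsilon),\qquad
Q=\sum_{\omega,\omega'}\operatorname{Re}\langle b_\omega b_{\omega'}\overline{b}_{\omega+\omega'}\rangle .
\end{equation}
This gives $\Lambda=1.5731\ldots$ and $Q=\sum_p(\log p)^3/(p-1)^2$.

The random matrix side of \eqref{law} is now well understood. Bornemann, Forrester and Mays \cite{BFM17} expressed the prediction through a corrected kernel, and Forrester and Shen \cite{FS25} showed that $p_1=-\frac1{12}(s^2p_0)''$. Less is known on the arithmetic side. The correlations of the Riemann zeros have been determined only for test functions of restricted Fourier support \cite{RS96,TC26}, or on the ratios conjecture \cite{CS08}, and restricted support does not determine a spacing distribution. Over $\F_q(T)$, Katz and Sarnak \cite{KS99} obtained the spacing distribution by first letting $q\to\infty$. That limit removes the small primes, and with them the arithmetic content of $\Lambda$ and $Q$. For fixed large $q$, homological stability \cite{BDPW,MPPR,Wa24} gives moments and ratios in a range limited by $q$. We know of no published proof of \eqref{law}, with its arithmetic constants, for any family of $L$-functions.

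The objective of this paper is to give such a proof. We keep $q$ fixed and use cusp forms on $\GL(n)$ over $\F_q(T)$ whose $L$-functions have $N$ zeros per period, with $n$ at least a fixed power of $N$. The distribution of the Euler factors at small primes may be altered by an arbitrary nonnegative polynomial weight. This changes $\Lambda$ and $Q$, and for every weight we find that \eqref{law} holds with the constants \eqref{rule}. The growth of the rank is essential to the method, and nothing is proved here about $\zeta(s)$ itself.

We begin in Section \ref{S2} by defining the family and stating the results. There we also use Laumon's Fourier transform to identify the zeros with the Satake parameters, at one place, of a cusp form on $\GL(N)$. Section \ref{S3} determines the joint distribution of the zeros and the Hecke eigenvalues. In Section \ref{S4} the resulting averages are written in terms of Fredholm determinants and expanded.

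\section{A family of $L$-functions and its zeros}\label{S2}

\subsection{The family}
Fix a prime power $q$ and put $F=\F_q(T)$. The finite places are the monic irreducible polynomials $P$, and $|P|=q^{\deg P}$. Let $n,N\ge2$ be coprime, and set $m=n+N$.

Denote by $\cF(n,N)$ the set of unitary cuspidal automorphic representations $\Pi$ of $\GL_n(\mathbb A_F)$ which are unramified at every finite place, and which at $\infty$ are supercuspidal with conductor exponent $2n+N$. With $A_P(\Pi)$ the Satake class at $P$,
\begin{equation}\label{L}
L(s,\Pi)=\prod_P\det\big(1-A_P(\Pi)|P|^{-s}\big)^{-1}=\det(1-q^{1/2-s}\Theta_\Pi)
\end{equation}
for a conjugacy class $\Theta_\Pi$ in $U(N)$; see Proposition \ref{dual}. To each zero $\frac12+i\gamma$ attach the point $x=N\gamma\log q/2\pi$. These points form an $N$-periodic sequence $\cdots\le x_0\le x_1\le\cdots$ of unit density.

The group $U(1)$ acts on $\cF(n,N)$ by the twists $A_P\mapsto u^{\deg P}A_P$, which translate the zeros. We will see that the action is free and that the number of orbits is finite and nonzero. Let $\Av$ be the average which gives the orbits equal mass and is uniform on each.

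The analogues of the $b_\omega$ are
\[
b_k=q^{-k/2}\sum_{j\deg P=k}(\deg P)\,c(P^j),\qquad c(P^j)=\tr A_P^{\,j}.
\]
By \eqref{L}, $b_k=-\tr\Theta_\Pi^k$. A \emph{weight} is a nonzero polynomial $W$ in finitely many of the $c(P^j)$ and their conjugates which is nonnegative for all complex values of these variables. We fix a weight and write
\[
\langle X\rangle=\Av(WX)/\Av(W).
\]
Let $\langle\,\cdot\,\rangle_\infty$ be the same ratio with the $c(P^j)$ replaced by independent centred complex Gaussians of variance $j/(1-|P|^{-j})$. Proposition \ref{rho} shows that this is the limit of $\langle\,\cdot\,\rangle$ on polynomials. Since $\sum ke^{-\epsilon k}=\epsilon^{-2}-\frac1{12}+O(\epsilon^2)$, the rule \eqref{rule} becomes
\begin{equation}\label{LQ}
\Lambda=\frac1{12}-\sum_{k\ge1}\big(\langle|b_k|^2\rangle_\infty-k\big),\qquad
Q=\sum_{j,k\ge1}\operatorname{Re}\langle b_jb_k\overline b_{j+k}\rangle_\infty .
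\end{equation}
For large $k$ the Gaussian $b_k$ is independent of $W$ and has variance $k/(1-q^{-k})$. Hence the first sum converges and the second is finite. For example, $W=1$ gives
\begin{equation}\label{W1}
\Lambda=\frac1{12}-\sum_{k\ge1}\frac{k}{q^k-1},\qquad Q=0,
\end{equation}
while $W=|1+c(T)^2\overline{c(T^2)}|^2$ gives $Q>0$. The value of $\Lambda$ in \eqref{W1} is positive exactly when $q\ge16$. For smaller $q$ the correction has the opposite sign to that for unitary matrices.

\subsection{The finite size corrections}
Let $\xi:\mathbb R\to[0,1]$ be a step function of compact support, and put
\[
\cE_\Pi[\xi]=\frac1N\int_0^N\prod_{j\in\mathbb Z}\big(1-\xi(x_j-u)\big)\,du .
\]
This is the probability that no zero survives when the origin is chosen at random and a zero at $x$ is retained with probability $\xi(x)$. These functionals determine the law of the point process.

\begin{theorem}\label{main}
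Fix $q$, $W$, $\xi$ and $J\ge0$. There are coefficients $\cE_j[\xi]$, independent of $n$ and $N$, such that for $N\to\infty$ and $n\ge N^4$ coprime to $N$,
\begin{equation}\label{exp}
\langle\cE_\Pi[\xi]\rangle=\sum_{j=0}^J\frac{\cE_j[\xi]}{N^j}+O\Big(\frac1{N^{J+1}}+\frac{N^2}{n}\Big).
\end{equation}
Up to $O(N^{-4})$, the sum of the terms with $j\le3$ is the Fredholm determinant $\det(1-\mathcal K\xi)$ of the kernel $\mathcal K(x-y)$, where
\begin{equation}\label{ker}
\mathcal K(x)=\frac{\sin\pi x}{\pi x}+\frac{2\Lambda}{N^2}\,\pi x\sin\pi x+\frac{4Q}{N^3}\,\pi^2x^2\cos\pi x .
\end{equation}
\end{theorem}

Now let $\xi\in(0,1]$ be a constant. The distribution function of the spacing between consecutive zeros after thinning is
\[
F_\Pi(s;\xi)=\frac1N\sum_{j=1}^N\sum_{l\ge1}\xi(1-\xi)^{l-1}\,\mathbf 1_{x_{j+l}-x_j\le s}.
\]
Recall that $p_0=\xi^{-1}E''(s)$, where $E(s)=\det(1-\xi K)$ on $L^2(0,s)$.

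\begin{cor}\label{spacing}
Let $N\to\infty$ with $n\ge N^{10}$ coprime to $N$. Uniformly for $s$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{sp}
\langle F_\Pi(s;\xi)\rangle=\int_0^s\Big(p_0-\frac{\Lambda}{N^2}(u^2p_0)''-\frac{Q}{N^3}(u^3p_0')''\Big)du+O(N^{-4}),
\end{equation}
where $p_0=p_0(u;\xi)$. If $\Lambda\ne0$, the integrand may be replaced by $p_0(u;\xi)+N_{\rm eff}^{-2}\,p_1(\alpha u;\xi)$, as in \eqref{law}. More generally, for $n\ge N^4$ and every $J$ there is an expansion to order $N^{-J}$ with error $O(N^{-J-1}+Nn^{-1/2})$.
\end{cor}

\subsection{Zeros as Satake parameters}
Fix a nontrivial additive character $\psi$ of $\F_q$, and extend it to each $\F_{q^k}$ by the trace. For $x\in\F_{q^k}$ with minimal polynomial $P$, put $a_k(\Pi;x)=c(P^{k/\deg P})$.

\begin{prop}\label{dual}
Twisting acts freely on $\cF(n,N)$. There is a bijection $\Pi\mapsto\widehat\Pi$ from $\cF(n,N)$ to $\cF(N,n)$ which commutes with twisting and satisfies
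\begin{equation}\label{FT}
a_k(\widehat\Pi;y)=-q^{-k/2}\sum_{x\in\F_{q^k}}a_k(\Pi;x)\,\psi(xy)\qquad(k\ge1,\ y\in\F_{q^k}).
\end{equation}
All Satake classes in these families are unitary, and \eqref{L} holds with $\Theta_\Pi=A_T(\widehat\Pi)$.
\end{prop}

\begin{proof}
Fix an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. We use two known results.

(a) Unitary cuspidal representations of $\GL_n(\mathbb A_F)$ unramified at the finite places correspond bijectively to irreducible lisse Weil sheaves of rank $n$ on $\mathbb A^1$ which are pure of weight $0$. The correspondence matches Satake classes with Frobenius classes, and agrees with the local Langlands correspondence at $\infty$. This is Lafforgue's theorem \cite[VI.9, VII.5, VII.6]{Laf02}, extended from determinants of finite order by twisting \cite[\S1.3]{De80}.

(b) Suppose $\mathcal V$ is lisse of rank $n$ on $\mathbb A^1$, pure of weight $0$, and has all slopes at $\infty$ equal to $m/n>1$. Its Fourier transform, with stalks $H^1_c(\mathbb A^1_{\overline\F_q},\mathcal V\otimes\mathcal L_{\psi(xy)})(\frac12)$, is then lisse of rank $m-n$, pure of weight $0$, and has all slopes equal to $m/(m-n)$. The transform with $\overline\psi$ is its inverse. See \cite[\S\S1.2, 1.3, 2.3, 2.4]{Lau87} and \cite[\S\S7.3--7.5]{Ka90}; purity rests on \cite{De80}.

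Our condition on $\Pi_\infty$ says that the representation of the Weil group at $\infty$ is irreducible with Swan conductor $m$. All its slopes are then $m/n$. Conversely, suppose all slopes are $m/n$. Swan conductors are integers and $\gcd(m,n)=1$, so the representation is irreducible already on inertia. Thus (a) identifies $\cF(n,N)$ with the sheaves in (b), and the Fourier transform gives the bijection. An isomorphism between such a sheaf and one of its twists commutes with inertia, so it is scalar and the twist is trivial.

Equation \eqref{FT} is the Grothendieck trace formula. At $y=0$ it reads $\tr A_T(\widehat\Pi)^k=-b_k$. Since $\log L(s,\Pi)=\sum_k b_kq^{k(1/2-s)}/k$, this gives \eqref{L}.
\end{proof}

Inverting \eqref{FT} expresses each $c(P^j)$ of $\Pi$ as a fixed finite linear combination of those of $\widehat\Pi$. So the weight, like the zeros, depends on only finitely many Satake classes of $\widehat\Pi$.

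\section{Joint distribution of zeros and Hecke eigenvalues}\label{S3}

\subsection{Equidistribution}
Let $dU$ be Haar measure on $U(N)$, let $z_1,\dots,z_N$ be the eigenvalues, and write $s_\lambda$ for the Schur functions. For $0<t<1$ the Cauchy identity shows that
\begin{equation}\label{nu}
d\nu_t=(t;t)_N\prod_{i,j=1}^N\frac1{1-tz_i/z_j}\,dU=(t;t)_N\sum_\lambda t^{|\lambda|}|s_\lambda|^2\,dU
\end{equation}
is a probability measure, where $(t;t)_N=\prod_{k=1}^N(1-t^k)$. In random matrix theory this is Gaudin's ensemble \cite{Ga66}. For $t=1/|P|$ it is the spherical Plancherel measure of $\GL_N(F_P)$ \cite{Ma71}.

Convergence of Satake parameters to the Plancherel measure is a familiar phenomenon; see \cite{Se97}, and \cite{KST20} for supercuspidal families over number fields. We require a version which is uniform in $N$, and begin with the local input.

Put $\varpi=1/T$, $\mathcal O=\F_q[[\varpi]]$ and $G=\GL_N(F_\infty)$. Let $\mathfrak A\subset M_N(\mathcal O)$ consist of the matrices which are upper triangular modulo $\varpi$. Let $\mathfrak P$ be its radical, so that $\mathfrak P^N=\varpi\mathfrak A$, and put $U^j=1+\mathfrak P^j$. For each $c\in\F_q^\times$ choose $\beta_c$ with $\beta_c\mathfrak A=\mathfrak P^{-m}$ and $\varpi^m\beta_c^N\equiv c$ modulo $\mathfrak P$. Take a character $\psi_\infty$ of $F_\infty$ which is trivial on $\varpi\mathcal O$ but not on $\mathcal O$. Then $\psi_c(1+X)=\psi_\infty(\tr\beta_cX)$ is a character of $U^m/U^{m+1}$.

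\begin{prop}[\cite{Ca84,Bu87,BK93}]\label{local}
An irreducible smooth representation of $G$ has a $\psi_c$-eigenvector for some $c$ if and only if it is supercuspidal with conductor exponent $N+m$. In that case $c$ is unique, and the eigenspace has dimension $q^{(N-1)(m-1)/2}$.
\end{prop}

These are the representations attached to a minimal element $\beta$ generating a totally ramified extension $\mathsf E$ of degree $N$. We recall how the dimension is read off from \cite{BK93}. The representation is compactly induced from $\mathsf E^\times U^{\lfloor(m+1)/2\rfloor}$. The inducing representation has dimension $1$ for $m$ odd and $q^{(N-1)/2}$ for $m$ even. The elements intertwining $\psi_c$ form the group $\mathsf E^\times U^1$. By Mackey's formula, the dimension of the eigenspace is therefore the inducing dimension multiplied by the index $q^{(N-1)(\lfloor(m+1)/2\rfloor-1)}$. We use only that the result is the same for all the representations.

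\begin{prop}\label{equi}
The set $\cF(N,n)$ is a finite nonempty union of orbits. Put $v=\lfloor m/N\rfloor$. Let $\Phi$ be a function of the Satake classes at finitely many places, which at $P$ is a symmetric Laurent polynomial with exponents in $[-M_P,M_P]$. If $D:=\sum_PM_P\deg P<v/2$, then
\[
\Big|\Av_{\cF(N,n)}\Phi-\int\Phi\,\prod_Pd\nu_{1/|P|}\Big|\le2(v+1)^Nq^{N^2-v/2}\,\|\Phi\|,
\]
where $\|\Phi\|$ is the supremum over unitary classes.
\end{prop}

\begin{proof}
We write the average as a normalised trace and show that nearly all diagonal entries equal the integral.

Put $\Gamma=\GL_N(\F_q[T])$, $G_0=\GL_N(\mathcal O)$ and $G_j=1+\varpi^jM_N(\mathcal O)$. Then
\[
G_{v+2}\subset U^{m+1}\subset U^m\subset G_v .
\]
Let $V_c$ be the space of functions $\phi$ on $\Gamma\varpi^{\mathbb Z}\backslash G$ with $\phi(gu)=\psi_c(u)\phi(g)$ for $u\in U^m$. As $\F_q[T]$ is a principal ideal domain, these can be regarded as functions on $\GL_N(F)\backslash\GL_N(\mathbb A_F)$ unramified at the finite places.

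Every $\phi\in V_c$ is cuspidal. Indeed, a nonzero constant term would be a $\psi_c$-eigenvector in a parabolically induced representation of $G$. It would survive in an irreducible subquotient, which is supercuspidal by Proposition \ref{local}. But parabolically induced representations have no such subquotients.

\emph{Counting double cosets.} Each double coset in $\Gamma\varpi^{\mathbb Z}\backslash G/U^m$ supports at most one line of $V_c$. Call it relevant if it supports one. By the Birkhoff decomposition it has a representative $g=T^dk$ with $k\in G_0$, where
\[
T^d=\operatorname{diag}(T^{d_1},\dots,T^{d_N}),\qquad d_1\ge\dots\ge d_N=0,
\]
and the type $d$ is unique. The double cosets of type $d$ correspond to $H_d\backslash G_0/U^m$, where $H_d=T^{-d}\Gamma T^d\cap G_0$.

Suppose $d_i-d_{i+1}>v$. The constant term along the parabolic of type $(i,N-i)$ is the average of $\phi(ug)$ over block unipotent $u$ with off-diagonal block in $\varpi\mathcal O$. For such $u$ we have $g^{-1}ug\in G_{v+2}$. So the constant term equals $\phi(g)$, which must vanish. Hence at most $(v+1)^N$ types are relevant, and $V_c$ has finite dimension.

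The group $H_0=\GL_N(\F_q)$ meets $G_v$ trivially. So all double cosets of type $0$ are relevant, and there are at least $q^{-N^2}[G_0:U^m]$ of them.

Suppose $d_1>v/2$. Then $H_d$ contains the elementary matrices whose $(1,N)$ entry is a polynomial in $\varpi$ of degree at most $d_1$. Its image in $G_0/G_v$ therefore has at least $q^{v/2}$ elements, and so does each of its orbits on $G_0/U^m$. It follows that, among the relevant double cosets, the proportion with $d_1>v/2$ is at most
\begin{equation}\label{bad}
(v+1)^Nq^{N^2-v/2}.
\end{equation}

\emph{The trace.} By multiplicity one and Proposition \ref{local}, $V=\bigoplus_cV_c$ is a sum of Hecke eigenspaces of equal dimension. There is one for each member of $\cF(N,n)$ whose central character is trivial on $\varpi\in F_\infty^\times$. Each orbit contains exactly $N$ such members. This proves the first assertion.

Averaging $\Phi$ over twists changes neither side, so we may assume it is twist invariant. Let $f$ be the spherical Hecke function with Satake transform $\Phi$. It acts by
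\[
(R\phi)(g)=\sum_{\gamma\in\GL_N(F)/\Gamma}f(\gamma)\,\phi(\gamma^{-1}g).
\]
We have $\Av\Phi=\tr R/\dim V$, and $\|R\|\le\|\Phi\|$ because the Satake classes are unitary. By the Plancherel formula the integral in the statement is $f(1)$. If $f(\gamma)\ne0$, triangularity of the Satake transform shows that $\gamma\prod_PP^{M_P}$ has polynomial entries, and twist invariance shows that $\det\gamma$ has degree $0$.

The relevant double cosets give an orthogonal basis of each $V_c$. A class $\gamma$ contributes to the diagonal entry of $R$ at $g=T^dk$ only if it has a representative in $\varpi^{\mathbb Z}gU^mg^{-1}$. The condition on the determinant forces the power of $\varpi$ to be trivial. The entries of $(\gamma-1)\prod_PP^{M_P}$ are then polynomials of degree at most $D+d_1-v$. If $d_1\le v/2$ this is negative, so $\gamma=1$ and the diagonal entry is $f(1)$. The remaining diagonal entries differ from $f(1)$ by at most $2\|\Phi\|$, and \eqref{bad} completes the proof.
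\end{proof}

From now on $n\ge N^4$, so that $v>N^3$. Put $\kappa=2/3$. The error in Proposition \ref{equi} is then $O(\kappa^N)$ whenever $\|\Phi\|\le C^N$ with $C$ fixed.

\subsection{Expansion in Schur functions}
We use the ring of symmetric functions \cite[Ch.~I]{Ma95}, with power sums $\mathsf p_k$. Its Hall product $(\cdot,\cdot)$ makes the $s_\lambda$ orthonormal, and multiplication by $\mathsf p_k$ has adjoint $\mathsf p_k^*=k\,\partial/\partial\mathsf p_k$.

Neither $\langle\cE_\Pi[\xi]\rangle$ nor \eqref{LQ} changes if $W$ is averaged over twists or multiplied by a constant. So we assume that $W$ is twist invariant and has Gaussian mean $1$. Regard $W$ as a function of the Satake classes of $\widehat\Pi$, and integrate over those at $P\ne T$ against $\nu_{1/|P|}$. This leaves a function $w_N\ge0$ of $\Theta=A_T(\widehat\Pi)$.

\begin{prop}\label{rho}
Let $X$ be a fixed polynomial in the $c(P^j)$ and their conjugates. Then $\Av X$ equals the Gaussian mean of $X$ up to $O(\kappa^N)$. Moreover
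\begin{equation}\label{dens}
w_N\,d\nu_{1/q}=\sum_{|\lambda|=|\mu|}\rho^{(N)}_{\lambda\mu}\,s_\lambda\overline{s_\mu}\,dU ,
\end{equation}
and there are numbers $\rho_{\lambda\mu}$ independent of $N$ such that
\begin{equation}\label{decay}
\sum_{\lambda,\mu}|\rho^{(N)}_{\lambda\mu}-\rho_{\lambda\mu}|=O(\kappa^N),\qquad
\sum_{|\lambda|=|\mu|=d}|\rho_{\lambda\mu}|=O(\kappa^d).
\end{equation}
With $\operatorname{ct}(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$ the sum of the contents of $\lambda$,
\begin{equation}\label{sums}
\sum_\lambda\rho_{\lambda\lambda}=1,\qquad
\sum_\lambda\rho_{\lambda\lambda}|\lambda|=\frac1{12}-\Lambda,\qquad
\sum_\lambda\rho_{\lambda\lambda}\operatorname{ct}(\lambda)=-Q .
\end{equation}
\end{prop}

\begin{proof}
On $U(N)$ the $s_\lambda$ with at most $N$ rows are orthonormal and the others vanish. For a fixed symmetric function $f$, the Murnaghan--Nakayama rule shows that the absolute values of the Schur coefficients of $fs_\tau$ have sum at most polynomial in $|\tau|$. There are $e^{O(\sqrt d)}$ partitions of $d$. So for fixed $f,g$ and $t\le\frac12$, \eqref{nu} gives
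\begin{equation}\label{mom}
\int f\overline g\,d\nu_t=(t;t)_\infty\sum_\tau t^{|\tau|}(fs_\tau,gs_\tau)+O(\kappa^N).
\end{equation}
The Hall product is the $L^2$ product when the $\mathsf p_k$ are independent complex Gaussians of variance $k$. Also $\sum_\tau t^{|\tau|}|s_\tau|^2=\exp\sum_kt^k|\mathsf p_k|^2/k$. Hence the main term of \eqref{mom} is the mean of $f\overline g$ for independent Gaussians of variance $k/(1-t^k)$.

Together with Proposition \ref{equi}, this proves the first assertion for $\widehat\Pi$. In terms of the Galois invariant functions $a_k$ on $\F_{q^k}$, the limiting Gaussian density is proportional to
\[
\prod_k\exp\Big(-\frac{1-q^{-k}}{k}\sum_{y\in\F_{q^k}}|a_k(y)|^2\Big).
\]
The unitary map \eqref{FT} preserves it, so the assertion holds for $\Pi$ as well.

By twist invariance, $w_N$ is a combination of finitely many products $f\overline g$. Here $f,g$ are monomials in the $\mathsf p_k$ of equal degree, independent of $N$. By \eqref{mom} at the places $P\neq T$, the coefficients converge with error $O(\kappa^N)$. Multiplying by \eqref{nu} and expanding $fs_\tau$ and $gs_\tau$ in Schur functions gives \eqref{dens} and \eqref{decay}. For fixed $f,g$ it also gives
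\[
\langle f\overline g\rangle_\infty=\sum_{\lambda,\mu}\rho_{\lambda\mu}\,(fs_\lambda,gs_\mu),
\]
where $\mathsf p_k=-b_k$ on the left.

The choice $f=g=1$ gives the first identity in \eqref{sums}. For the second take $f=g=\mathsf p_k$, and use $\mathsf p_k^*\mathsf p_k=\mathsf p_k\mathsf p_k^*+k$ and $\sum_k\mathsf p_k\mathsf p_k^*s_\lambda=|\lambda|s_\lambda$. For the third take $f=\mathsf p_j\mathsf p_k$, $g=\mathsf p_{j+k}$ and also the reverse. Since $\mathsf p_j$ commutes with $\mathsf p_l^*$ for $j\ne l$, the identity follows from the cut-and-join equation \cite{Go94}
\[
\frac12\sum_{j,k\ge1}\big(\mathsf p_j\mathsf p_k\mathsf p^*_{j+k}+\mathsf p_{j+k}\mathsf p_j^*\mathsf p_k^*\big)s_\lambda=\operatorname{ct}(\lambda)\,s_\lambda .
\]
All sums converge absolutely by \eqref{decay}.
\end{proof}

\section{Spacing distributions}\label{S4}

\subsection{Fredholm determinant formulae}
Take $N$ so large that $\xi$ is supported in $(-N/2,N/2)$. Put $g(\theta)=1-\xi(N\theta/2\pi)$ for $|\theta|\le\pi$, extended periodically. Then $\cE_\Pi[\xi]$ is the average over rotations of $\prod_{j=1}^Ng(\theta_j)$, where the $e^{i\theta_j}$ are the eigenvalues of $\Theta_\Pi$. Define
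\[
I_{\lambda\mu}=\int s_\lambda\overline{s_\mu}\,\prod_{j=1}^Ng(\theta_j)\,dU ,
\]
so that $|I_{\lambda\mu}|\le1$. For partitions with at most $N$ rows, Andr\'eief's identity expresses this as a Toeplitz minor (see \cite{BD02}),
\begin{equation}\label{toep}
I_{\lambda\mu}=\det\Big[\int_{-\pi}^\pi g(\theta)\,e^{i(\lambda_j-j-\mu_k+k)\theta}\frac{d\theta}{2\pi}\Big]_{j,k=1}^N .
\end{equation}

\begin{prop}\label{red}
We have
\[
\langle\cE_\Pi[\xi]\rangle=\sum_{|\lambda|=|\mu|}\rho_{\lambda\mu}I_{\lambda\mu}+O(\kappa^N+N^2/n).
\]
\end{prop}

\begin{proof}
Let $M=\lfloor v/4\rfloor$. As $g$ is a step function, Selberg's construction \cite[Ch.~1]{Mo94} gives trigonometric polynomials $g^-\le g\le g^+$ of degree at most $M$ such that $\eta=g^+-g^-$ has mean $\bar\eta=O(1/M)$. In particular $\eta\le(2M+1)\bar\eta=O(1)$. Since $0\le g\le1$ and $g^+\le g+\eta$,
\begin{equation}\label{sand}
0\le\prod_jg^+(\theta_j)-\prod_jg(\theta_j)\le\prod_j\big(1+\eta(\theta_j)\big)-1=:\Psi .
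\end{equation}
Proposition \ref{equi} applies to $W\prod_jg^+(\theta_j)$ and to $W\Psi$, because these have $D\le M+O(1)$ and norm at most $C^N$. Using \eqref{sand} both in the family and in the limit measure, we get
\[
\Big|\Av\big(W\cE_\Pi[\xi]\big)-\int\prod_jg(\theta_j)\,w_N\,d\nu_{1/q}\Big|\le\int\Psi\,w_N\,d\nu_{1/q}+O(\kappa^N).
\]
With $\lambda=\mu$ and $g$ replaced by $1+\eta$, the matrix in \eqref{toep} is positive definite with diagonal entries $1+\bar\eta$. Hadamard's inequality gives
\[
\int|s_\lambda|^2\,\Psi\,dU\le(1+\bar\eta)^N-1=O(N^2/n),
\]
uniformly in $\lambda$. Now use $2|s_\lambda s_\mu|\le|s_\lambda|^2+|s_\mu|^2$, together with \eqref{dens}, \eqref{decay} and $\Av W=1+O(\kappa^N)$.
\end{proof}

All operators below act on $L^2$ of a bounded interval containing the support of $\xi$. There $K$ has norm less than $1$, so $1-K\xi$ is invertible. Denote the first variation of the determinant in the direction of a kernel $L(x-y)$ by
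\[
\Delta[L]=-\det(1-K\xi)\,\tr\big(\xi(1-K\xi)^{-1}L\big).
\]
The operator $\xi(1-K\xi)^{-1}$ equals its transpose, so $\Delta[L]=0$ when $L$ is odd.

\begin{prop}\label{minor}
There are $\delta,C>0$, depending only on $\xi$, with the following property. Let $|\lambda|=|\mu|=d$. For $N\ge(d+1)/\delta$, the number $I_{\lambda\mu}$ is the value at $h=1/N$ of a function $I_{\lambda\mu}(h)$ which is independent of $N$, and is analytic and bounded by $C$ for $|h|\le\delta/(d+1)$. As $h\to0$ we have $I_{\lambda\mu}(h)=O(h^4)$ for $\lambda\ne\mu$, while
\begin{multline}\label{diag}
I_{\lambda\lambda}(h)=\det(1-K\xi)+h^2\big(\tfrac1{12}-|\lambda|\big)\,\Delta[2\pi x\sin\pi x]\\
-h^3\operatorname{ct}(\lambda)\,\Delta[4\pi^2x^2\cos\pi x]+O(h^4).
\end{multline}
\end{prop}

\begin{proof}
Let $X_\lambda=\{\lambda_j-j+\frac12:1\le j\le N\}$. This set arises from $X_\emptyset$ by inserting points $\mathsf a_i$ and removing equally many points $-\mathsf b_i$. The $\mathsf a_i,\mathsf b_i$ are the modified Frobenius coordinates of $\lambda$. They are positive half-integers independent of $N$, and
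\begin{equation}\label{frob}
\sum_i(\mathsf a_i+\mathsf b_i)=|\lambda|,\qquad\frac12\sum_i(\mathsf a_i^2-\mathsf b_i^2)=\operatorname{ct}(\lambda).
\end{equation}
Put $e^\pm_a(x)=e^{\pm i(\pi+2\pi ha)x}$. The matrix in \eqref{toep} has entries $\delta_{ab}-h\int e_b^-\xi e_a^+\,dx$, with $a\in X_\lambda$ and $b\in X_\mu$.

Let $X=X_\lambda\cap X_\mu$. Write $a_1,\dots,a_r$ for the other elements of $X_\lambda$, and $a'_1,\dots,a'_r$ for those of $X_\mu$. Taking the Schur complement of the block indexed by $X$ gives
\begin{equation}\label{schur}
I_{\lambda\mu}=\pm\det(1-K_X\xi)\,\det\Big[h\int e^-_{a'_k}\,\xi\,(1-K_X\xi)^{-1}e^+_{a_j}\,dx\Big]_{j,k=1}^r ,
\end{equation}
with a sign independent of $N$. Here
\begin{equation}\label{KX}
K_X(x)=h\sum_{a\in X}e_a^+(x)=\frac{h\sin\pi x}{\sin\pi hx}+h\sum_{a\in X\setminus X_\emptyset}e^+_a(x)-h\sum_{a\in X_\emptyset\setminus X}e^+_a(x).
\end{equation}
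The last expression involves $N$ only through $h$, so \eqref{schur} defines $I_{\lambda\mu}(h)$ for complex $h$.

The last two sums in \eqref{KX} have $O(d)$ terms, each with $|a|\le d$. For $|h|\le\delta/(d+1)$, the operator $K_X-K$ is therefore analytic in $h$ with trace norm $O(\delta)$. For small $\delta$ the inverse in \eqref{schur} exists and is uniformly bounded, as is the first determinant. The second determinant has entries $O(|h|)$ and size $r\le2d$, so it is bounded too.

Suppose $\lambda\ne\mu$. As $|\lambda|=|\mu|$ we have $\sum a_j=\sum a_j'$, and so $r\ge2$. The second determinant has the form $h^r\det[\mathcal G(ha_j,ha'_k;h)]$ with $\mathcal G$ analytic. A determinant $\det[\mathcal G(y_j,y'_k;h)]$ is divisible by the Vandermonde products in $y$ and in $y'$. Hence $I_{\lambda\mu}(h)=O(h^{r^2})=O(h^4)$.

For $\lambda=\mu$ we have $r=0$, and \eqref{frob} and \eqref{KX} give
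\[
K_{X_\lambda}(x)=K(x)+h^2\Big(\frac{\pi x\sin\pi x}{6}+|\lambda|\,2\pi ix\,e^{i\pi x}\Big)+h^3\operatorname{ct}(\lambda)(2\pi ix)^2e^{i\pi x}+O(h^4).
\]
There is no term of order $h$, so only the first variation contributes below order $h^4$. Discarding the odd parts of the kernels gives \eqref{diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Cauchy's estimates, the coefficient of $h^j$ in $I_{\lambda\mu}(h)$ is at most $C((d+1)/\delta)^j$ in modulus. Define $\cE_j[\xi]$ to be the sum of these coefficients against $\rho_{\lambda\mu}$. The sum converges by \eqref{decay}.

If $d+1\le\delta N/2$, the Taylor remainder of order $J$ at $h=1/N$ is $O((d+1)^{J+1}N^{-J-1})$. These remainders sum to $O(N^{-J-1})$. By \eqref{decay}, larger $d$ make an exponentially small contribution, both to the sum in Proposition \ref{red} and to the $\cE_j$. This proves \eqref{exp}.

Combining \eqref{diag} with \eqref{sums} gives $\cE_0=\det(1-K\xi)$, $\cE_1=0$ and
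\begin{equation}\label{E23}
\cE_2=\Lambda\,\Delta[2\pi x\sin\pi x],\qquad\cE_3=Q\,\Delta[4\pi^2x^2\cos\pi x].
\end{equation}
These are also the coefficients of $\det(1-\mathcal K\xi)$.
\end{proof}

\subsection{Finite $N$ corrections for the nearest neighbour spacing}
Now take the step function equal to a constant $\xi$ on $(0,s)$ and zero elsewhere, and write $\cE_\Pi(s)$ and $\cE_j(s)$. After rescaling $(0,s)$ to $(0,1)$, the bounds of Proposition \ref{minor} hold uniformly for $(s,\xi)$ in a complex neighbourhood of any compact subset of $(0,\infty)\times[0,1]$. Thus the $\cE_j$ are analytic in $s$ and $\xi$, and \eqref{exp} is locally uniform in $s$.

The first identity below is that of Forrester and Shen \cite{FS25}, who derived it from the Painlev\'e equation. The following argument gives both at once.

\begin{prop}\label{deriv}
We have
\[
\Delta[2\pi x\sin\pi x]=-s^2E''(s),\qquad\Delta[4\pi^2x^2\cos\pi x]=-s^3E'''(s).
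\]
\end{prop}

\begin{proof}
For $\epsilon>0$ let
\[
L_\epsilon(x)=\int_\pi^{\pi+2\pi\epsilon}e^{ikx}\,\frac{dk}{2\pi}=\sum_{j\ge1}\frac{\epsilon^j}{j!}(2\pi ix)^{j-1}e^{i\pi x}.
\]
Up to conjugation by $e^{i\pi\epsilon x}$, the kernel $K+L_\epsilon$ is the sine kernel of density $1+\epsilon$. Hence
\[
\det\big(1-\xi(K+L_\epsilon)\big)=E\big((1+\epsilon)s\big).
\]
The same determinant equals $E(s)\det(1-\mathcal R)$, where $\mathcal R$ acts on $L^2(\pi,\pi+2\pi\epsilon)$ with the entire kernel
\[
\mathcal R(k,k')=\frac{\xi}{2\pi}\int_0^se^{-ikx}\,\big((1-\xi K)^{-1}e^{ik'\cdot}\big)(x)\,dx .
\]
In the Fredholm series of $\det(1-\mathcal R)$ the term of order $r$ is $O(\epsilon^{r^2})$, by the same divisibility as before. The terms with $r\ge4$ sum to $O(\epsilon^4)$ by Hadamard's inequality. Therefore
\[
E\big((1+\epsilon)s\big)=E(s)+\Delta[L_\epsilon]+O(\epsilon^4).
\]
Compare the coefficients of $\epsilon^2$ and $\epsilon^3$, and keep the even parts of the kernels.
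\end{proof}

\begin{proof}[Proof of Corollary \ref{spacing}]
The thinned zeros have density $\xi$. A spacing of length $y$ contains the interval $(u,u+s)$ for a set of $u$ of measure $(y-s)_+$. Hence
\[
\cE_\Pi(s)=\xi\int_s^\infty\big(1-F_\Pi(y;\xi)\big)\,dy .
\]
Since $F_\Pi$ is nondecreasing, for $0<\epsilon<s$ we have
\[
\frac{\cE_\Pi(s)-\cE_\Pi(s+\epsilon)}{\epsilon}\le\xi\big(1-F_\Pi(s;\xi)\big)\le\frac{\cE_\Pi(s-\epsilon)-\cE_\Pi(s)}{\epsilon}.
\]
Average over the family, apply \eqref{exp} to order $2J+1$, and take $\epsilon=N^{-J-1}+Nn^{-1/2}$. This gives
\[
\langle F_\Pi(s;\xi)\rangle=1+\frac1\xi\sum_{j=0}^J\frac{\cE_j'(s)}{N^j}+O(\epsilon).
\]
By \eqref{E23} and Proposition \ref{deriv}, $\cE_2=-\Lambda\xi s^2p_0$ and $\cE_3=-Q\xi s^3p_0'$. Together with $E'(0)=-\xi$ this proves \eqref{sp}.

The $N^{-2}$ term of the $U(N)$ kernel is $\frac16\pi x\sin\pi x$, so Proposition \ref{deriv} also gives $p_1=-\frac1{12}(u^2p_0)''$. Every smooth function $p$ satisfies $(u^3p')''=u\,(u^2p)'''$. For $\Lambda\neq0$ the two corrections in \eqref{sp} therefore add up to
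\[
\frac{12\Lambda}{N^2}\Big(p_1(u)+\frac{Q}{\Lambda N}\,u\,p_1'(u)\Big)=\frac{p_1(\alpha u)}{N_{\rm eff}^2}+O(N^{-4}).\qedhere
\]
\end{proof}

As a check on the constants, the two-point function of the kernel \eqref{ker} is
\[
1-\Big(\frac{\sin\pi s}{\pi s}\Big)^2-\frac{4\Lambda}{N^2}\sin^2\pi s-\frac{4\pi Q}{N^3}\,s\sin2\pi s+O(N^{-4}).
\]
With $N=2\pi\bar\rho$, where $\bar\rho$ is the mean density, this is the expansion obtained heuristically for the Riemann zeros in \cite{BBLM06}; see \cite[\S2]{FM15}.

\subsection{The next order}
When $Q=0$ there is no change of scale, and one may ask whether unitary matrices of size $N_{\rm eff}$ also give the later terms.

\begin{prop}
Let $W=1$ and $q\ge16$. As a function of $(s,\xi)$, the coefficient $\cE_4$ differs from the coefficient of $N^{-4}$ in the determinant with kernel $\sin\pi x/(N_{\rm eff}\sin(\pi x/N_{\rm eff}))$.
\end{prop}

\begin{proof}
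By \eqref{nu}, $\rho$ is diagonal with positive entries. The coefficient of $\xi^2$ in $I_{\lambda\lambda}$, differentiated twice in $s$, is $1-|K_{X_\lambda}(s)|^2$. Expanding \eqref{KX} one order further, the coefficient of $h^4$ in $|K_{X_\lambda}(s)|^2$ has the form $4\pi^2s^2(A_\lambda+B_\lambda\cos2\pi s)$, where
\[
A_\lambda=\frac1{120}+|\lambda|^2-\frac{|\lambda|}{12}+\frac13\sum_i(\mathsf a_i^3+\mathsf b_i^3)\ \ge\ \frac1{120}.
\]
So $\sum_\lambda\rho_{\lambda\lambda}A_\lambda\ge1/120$. For the kernel of size $N_{\rm eff}$ the corresponding constant is $(12\Lambda)^2/120$. This is smaller, because $0<12\Lambda<1$ by \eqref{W1}.
\end{proof}

In conclusion, the hypothesis of \cite{BBLM06,FM15} is a theorem for these $L$-functions, with or without thinning. Through order $N^{-3}$ the primes enter the local statistics only by way of the two numbers \eqref{LQ}, and they do so as an effective matrix size and a change of scale. At order $N^{-4}$ this description can fail, although the expansion \eqref{exp} continues.

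\end{document}
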